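\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Iterated identities and solvability]{Most iterated identities of solvable groups characterize solvability of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
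A word $w(x,y)$ characterizes solvability if the finite groups satisfying the iterated identity $w$ are exactly the solvable ones. Such words have so far been found one at a time. We show that they are typical. Among the words of length $L$ that are iterated identities of all finite solvable groups, the proportion of those that characterize solvability has a limit. The limit is an explicit product over the minimal simple groups and is equal to $0.952\ldots$. We also show that, with probability tending to one, such a word is an iterated identity of only finitely many non-Abelian finite simple groups. The proofs use no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Given a word $w=w(x,y)$, define its iterations by $w_{\circ 0}=x$ and $w_{\circ (n+1)}=w(w_{\circ n},y)$. Following Erschler \cite{E}, we say that a group $G$ \emph{satisfies the iterated identity} $w$ if for all $x,y\in G$ there is $n\ge1$ with $w_{\circ n}(x,y)=e$. The classical example is the commutator: by a theorem of Zorn, a finite group satisfies the iterated identity $[x,y]$ if and only if it is nilpotent.

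It took much longer to find an analogue for solvability. Brandl and Wilson \cite{BW} gave a recursive sequence of words in four variables that characterizes finite solvable groups. The first such sequence in two variables is due to Bandman, Greuel, Grunewald, Kunyavski\u{\i}, Pfister and Plotkin \cite{BGGKPP}. Bray, Wilson and Wilson \cite{BWW} proved that a finite group is solvable if and only if it satisfies the iterated identity $[y^{-1}x^{-1}y,x]$. Further sequences were studied by Ribnere \cite{R} and by Bandman, Grunewald and Kunyavski\u{\i} \cite{BGK}. In these papers the words are treated individually, by explicit calculations, many of them done by computer. For an arbitrary non-trivial word, Belov and Erschler \cite{BE} showed that \emph{some} finite group violates the iterated identity.

The problem of describing all sequences that characterize finite solvable groups is posed in \cite[Problem 2.5]{BBGKP}. On the basis of experiments, it is conjectured in \cite[Section 3]{BGaK} that most recursion laws satisfying the obvious necessary conditions give such a sequence, for a suitable initial word. We determine how often this happens for the laws $v_{n+1}=w(v_n,y)$.

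\begin{definition}
A word $w(x,y)$ is \emph{admissible} if all finite solvable groups satisfy the iterated identity $w$. An admissible word \emph{characterizes solvability} if no other finite group satisfies it.
\end{definition}

For admissible $w$ the initial word plays no role: if some initial word gives a characterizing sequence, then so does $x$. We denote by $W_L$ the set of admissible words of length $L$ in the letters $x^{\pm1},y^{\pm1}$. The words are not required to be reduced. Admissible words have even length, and $L$ is always assumed to be even.

Recall that a non-Abelian finite simple group is \emph{minimal simple} if all its proper subgroups are solvable. For a non-Abelian finite simple group $S$ put
$$
\nu_S(y)=\frac{\#\{x\in S:\langle x,y\rangle\ne S\}}{\#S},\qquad \pi(S)=\prod_y\nu_S(y),
$$
where $y$ runs over representatives of the orbits of $\Aut S$ on $S$. For example, $\pi(A_5)=1/25$.

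\begin{maintheorem}\label{density}
As $L\to\infty$, the proportion of words in $W_L$ that characterize solvability tends to
$$
\delta=\prod_{S\ \mathrm{minimal\ simple}}\bigl(1-\pi(S)\bigr),\qquad 0.952<\delta<0.953 .
$$
More generally, let $\Sigma$ be a finite set of minimal simple groups. The proportion of $w\in W_L$ such that $\Sigma$ is exactly the set of minimal simple groups satisfying the iterated identity $w$ tends to $\prod_{S\in\Sigma}\pi(S)\prod_{S\notin\Sigma}(1-\pi(S))>0$.
\end{maintheorem}

The difficulty is that one word has to be violated by infinitely many simple groups, almost all of them far too large for a random word of length $L$ to be equidistributed. For usual identities, a theorem of Jones \cite{J} says that a non-trivial word is a law in only finitely many non-Abelian finite simple groups. This does not apply to iterated identities, since the number of iterations may depend on the group. We prove a uniform version of it for typical iterated identities.

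\begin{maintheorem}\label{jones}
For every $\gamma>0$ there is $B$ such that, for all sufficiently large $L$, a proportion at least $1-\gamma$ of the words $w\in W_L$ have the following property: no non-Abelian finite simple group of order greater than $B$ satisfies the iterated identity $w$.
\end{maintheorem}

The paper is organized as follows. In Section \ref{sectionbasic} we describe admissible words, explain the meaning of $\pi(S)$ and estimate $\delta$.

In Section \ref{sectionrandom} we treat $\PSL_2(q)$ and $\Sz(q)$ for $q\le 2^{(\log L)^3}$ by equidistribution.

In Section \ref{sectionlarge} we pass to large $q$. As in \cite{BGGKPP,BGK}, we look for a geometrically irreducible variety of fixed points. The use of the trace map is taken from \cite{BGK}, and the use of the Lefschetz formula for a square root of Frobenius from \cite{BGGKPP}. What is new is the way we find this variety. For Suzuki groups we detect it by counting points over one field of moderate size. This is in the spirit of the work of Breuillard and Varj\'u on random polynomials \cite{BV} and of their work with Becker on random character varieties. For $\PSL_2$ we need all characteristics at once, and we construct a fixed point over a field of Laurent series. This gives an explicit criterion in terms of the lattice path of $w$ (Proposition \ref{criterion}).

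In Section \ref{sectionshape} we show that a random admissible word meets this criterion. In Section \ref{sectionproofs} we deduce the theorems and list some open questions.

\section{Basic facts and examples}\label{sectionbasic}

Let $F$ be the free group on $x,y$, and let $N$ be the normal closure of $x$. We write $N'$ for the commutator subgroup of $N$. Note that $F''\subset N'$.

\begin{lemma}\label{admissible}
A word is admissible if and only if it represents an element of $N'$.
\end{lemma}

\begin{proof}
If $w\in N'$, then the values of $w_{\circ n}$ lie in the $n$-th derived subgroup, so $w$ is admissible.

Conversely, let $w$ be admissible. Taking $y=e$ in a cyclic group of large prime order, we see that the exponent sum of $x$ is zero. Taking $y\ne e$, we then see the same for $y$. Hence $w\equiv\prod_j(y^jxy^{-j})^{a_j}$ modulo $N'$. In the affine group of $\F_p$, let $y$ be multiplication by $\lambda$. On translations the map $x\mapsto w(x,y)$ is multiplication by $\sum a_j\lambda^j$. This sum must vanish for all $p$ and all $\lambda\ne0$, so all $a_j$ are zero.
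\end{proof}

For a word of length $L$ let $X(t)$ and $Y(t)$ be the exponent sums of $x$ and of $y$ in its first $t$ letters. If the $t$-th letter is $x^{\pm1}$, we call it an $x$-letter of \emph{height} $Y(t)$. If it is $y^{\pm1}$, we call it a $y$-letter of \emph{abscissa} $X(t)$.

\begin{remark}\label{heights}
The group $N$ is free on the elements $y^jxy^{-j}$, and $F/N'=\Z\wr\Z$. Thus a word lies in $W_L$ if and only if $Y(L)=0$ and, for every $j$, the exponents of the $x$-letters of height $j$ sum to zero. The set $W_L$ is invariant under cyclic shifts and under the substitution $x\mapsto x^{-1}$.
\end{remark}

\subsection{Known results about minimal simple groups}\label{subknown}

Iterated identities pass to subgroups and quotients. Hence an admissible word characterizes solvability if and only if no minimal simple group satisfies it. By Thompson \cite{T}, the minimal simple groups are $\PSL_2(2^r)$ for $r$ prime, $\PSL_2(3^r)$ and $\Sz(2^r)$ for $r$ an odd prime, $\PSL_2(p)$ for primes $p>3$ with $p\equiv\pm2\pmod 5$, and $\PSL_3(3)$.

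For $S=\PSL_2(q)$, $q\ge13$, let $T_S$ be a cyclic subgroup of order $(q+1)/\gcd(2,q-1)$. For $S=\Sz(q)$, $q\ge8$, let $T_S$ be a cyclic subgroup of order $q+\sqrt{2q}+1$. We use the following consequences of the lists of subgroups due to Dickson \cite[II.8]{Hu} and Suzuki \cite{S}.

The subgroup $T_S$ has index $2$, respectively $4$, in its normalizer, and a conjugacy class meets $T_S$ in at most that many elements. This normalizer is the only maximal subgroup containing a generator of $T_S$. If $S=\PSL_2(q)$ is minimal simple, the same holds for every element of $T_S$ of order greater than $5$.

\subsection{Random maps}

Let $S$ be a minimal simple group and $\Omega_S$ the set of its generating pairs. The group $\Aut S$ acts freely on $\Omega_S$. So an $\Aut S$-equivariant map $f:\Omega_S\to S$ is the same thing as an arbitrary choice of values on orbit representatives. Such a map induces a partially defined map $(x,y)\mapsto(f(x,y),y)$ of $\Omega_S/\Aut S$ to itself. We call $f$ \emph{acyclic} if this partial map has no periodic point.

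\begin{lemma}\label{forest}
i) The group $S$ satisfies an admissible iterated identity $w$ if and only if the word map $w:\Omega_S\to S$ is acyclic.

ii) A uniformly random equivariant map is acyclic with probability $\pi(S)$.
\end{lemma}

\begin{proof}
i) A periodic point gives a pair such that $\langle w_{\circ n}(x,y),y\rangle=S$ for all $n$, so that $w_{\circ n}(x,y)\ne e$. If there is no periodic point, every orbit reaches a pair that generates a solvable subgroup, and from there it reaches $e$.

ii) The partial map preserves the $\Aut S$-orbit of $y$, and its restrictions over different orbits are independent. Suppose that $n$ points of $\Omega_S/\Aut S$ lie over the orbit of $y$, and put $\theta=\#C_{\Aut S}(y)/\#S$. Then $n\theta=1-\nu_S(y)$. Each of the $n$ points, independently, is sent to any given one of them with probability $\theta$. By inclusion and exclusion over collections of disjoint cycles, the probability that there is no cycle is $\det(I-\theta J)$, where $J$ is the $n\times n$ matrix of ones. This determinant equals $1-n\theta=\nu_S(y)$.
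\end{proof}

\begin{example}\label{numbers}
We have $\pi(A_5)=1/25$, $\pi(\PSL_2(7))=715/98784$ and $\pi(\PSL_2(8))=1/10584$. The sum of $\pi(S)$ over the other minimal simple groups is less than $9\cdot10^{-4}$. Consequently $0.952<\delta<0.953$.
\end{example}

\begin{proof}
The number $\nu_S(y)\,\#S$ is the size of the union of the maximal subgroups containing $y$. In the three groups above an $\Aut S$-orbit is determined by the order of its elements, and the sizes are as follows.
$$
\begin{array}{l|l|l|l}
S&\#S&\text{order of }y&\nu_S(y)\,\#S\\ \hline
A_5&60&2,\ 3,\ 5&36,\ 24,\ 10\\
\PSL_2(7)&168&2,\ 3,\ 4,\ 7&88,\ 78,\ 40,\ 21\\
\PSL_2(8)&504&2,\ 3,\ 7,\ 9&168,\ 18,\ 112,\ 18
\end{array}
$$
This gives the three values. The corresponding factors of $\delta$ have product $0.95296\ldots$.

Let $S=\PSL_2(q)$ be minimal simple, $q=p^r\ge13$. An $\Aut S$-orbit meets $T_S$ in at most $2r$ elements. So the elements of $T_S$ of order greater than $5$ lie in at least two orbits. (For $q\ge37$ use that there are at least $\#T_S-10$ such elements. For $q=13,17,23,27,32$ there are $6,6,6,12,30$.) Hence $\pi(S)\le4/(q(q-1))^2$, and the sum of these bounds over $q\ge13$ is at most $4/(3\cdot12^3)<7.8\cdot10^{-4}$.

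In $\PSL_3(3)$ the elements of order $13$ form two orbits, and each such element lies in a single maximal subgroup, of index $144$. So $\pi(S)<5\cdot10^{-5}$. Elements of orders $13$ and $5$ give $\pi(\Sz(8))\le1/(560\cdot1456)$. For the other Suzuki groups we use $\pi(S)\le4\,\#T_S/\#S$. Together the Suzuki groups contribute less than $10^{-5}$.
\end{proof}

\section{Random admissible words. Groups of moderate size}\label{sectionrandom}

We denote by $\PP$ the uniform measure on $W_L$ and by $\PP_0$ the uniform measure on all words of length $L$. An event holds \emph{with high probability} if its $\PP$-measure tends to $1$ as $L\to\infty$. The letters $c,C$ in estimates denote positive absolute constants, which may vary.

The number $p_L=\PP_0(W_L)$ is the return probability of the simple random walk on $\Z\wr\Z$. By Pittet and Saloff-Coste \cite{PS}, $p_L\ge\exp(-CL^{1/3}(\log L)^{2/3})$. We only need that, for large $L$,
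\begin{equation}\label{return}
p_L\ge\exp(-L^{0.34}).
\end{equation}

\begin{lemma}\label{equidistribution}
Let $\rho$ be a homomorphism from $F$ to a finite group $H$. Suppose that every element of $H$ is the image of an admissible word of length at most $D$. Then for all $h\in H$
$$
\bigl|\PP(\rho(w)=h)-1/\#H\bigr|\le p_L^{-1}\exp\bigl(-L/(16D^2)\bigr).
$$
\end{lemma}

\begin{proof}
The group $F$ acts by translations on $\ell^2(F/N'\times H)$. It preserves the subspace $\mathcal H$ of functions with zero sum on each fibre $\{\gamma\}\times H$. Let $\mathcal M$ be the average of the four letters, acting on $\mathcal H$. It is self-adjoint.

Let $f\in\mathcal H$ be a unit vector. The translates of $f$ by $\{e\}\times H$ have average zero, so one of them is at distance at least $1$ from $f$. This translation is given by a word of even length at most $D$. Hence some word of length two moves $f$ by at least $2/D$, and
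$$
\langle\mathcal M^2f,f\rangle=1-\frac1{32}\sum_{|u|=2}\|uf-f\|^2\le1-\frac1{8D^2}.
$$
Therefore $\|\mathcal M^L\|\le\exp(-L/(16D^2))$. Apply $\mathcal M^L$ to the projection on $\mathcal H$ of the indicator function of $(e,e)$, and evaluate at $(e,h)$. The result is $\PP_0(w\in W_L,\ \rho(w)=h)-p_L/\#H$. It remains to divide by $p_L$.
\end{proof}

We identify a generating pair of $S$ with a surjection $F\to S$. Two pairs lie in the same $\Aut S$-orbit if and only if the kernels coincide. By a lemma of Hall \cite{H}, finitely many surjections onto non-Abelian finite simple groups, with distinct kernels, give a surjection onto the direct product. Since this product is perfect, $F''$ also maps onto it. We need a quantitative form of this fact, of the kind used in \cite{BS}.

\begin{lemma}\label{short}
Let $S$ be a simple group $\PSL_2(q)$ or $\Sz(q)$, and let $\rho_1,\dots,\rho_k:F\to S$, $k\le4$, be surjections with distinct kernels. Then every element of $S^k$ is the image of a word in $F''$ of length at most $(\log\#S)^C$.
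\end{lemma}

\begin{proof}
There is $d\le(\log\#S)^C$ such that $S$ has diameter at most $d$ with respect to every generating set \cite{BGT,PSz}. Let $i\ne j$. The kernel of $\rho_j$ is generated by words of length at most $2d+1$, and one of them has non-trivial image under $\rho_i$. The conjugates of this image generate $S$. So every element of $S$ is the image under $\rho_i$ of a word in $\ker\rho_j$ of length at most $d(4d+1)$.

Every element of $S$ is a commutator \cite{LOST}, and hence has the form $[[s_1,s_2],[s_3,s_4]]$. Lift $s_1,\dots,s_4$ under $\rho_i$ to words of length at most $d(4d+1)$, so that each $\ker\rho_j$ with $j\ne i$ contains one of the lifts. We obtain a word in $F''$ with a prescribed value in the $i$-th factor and trivial values in the others. Multiplying $k$ such words gives the bound $64d(4d+1)$.
\end{proof}

Let $\Fix_S(w)$ be the number of $\Aut S$-orbits of generating pairs $(x,y)$ such that $w(x,y)=zxz^{-1}$ for some $z\in C_S(y)$. For such a pair $w_{\circ n}(x,y)=z^nxz^{-n}\ne e$. So $S$ violates the iterated identity $w$ whenever $\Fix_S(w)>0$.

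If the values of $w$ were uniformly distributed, the expectation of $\Fix_S(w)$ would be
\begin{equation}\label{mean}
\mu_S=\frac1{\#\Aut S}\sum_{y\in S}(1-\nu_S(y))\,\#C_S(y)=\frac1{\#\Out S}\sum_{y}(1-\nu_S(y)),
\end{equation}
where the last sum is over representatives of conjugacy classes. Let $S$ be $\PSL_2(q)$ or $\Sz(q)$. The generators of $T_S$ lie in at least $cq/\log q$ classes and satisfy $\nu_S(y)\le1/2$. Also $\#\Out S\le2\log_2q$. Hence there is $q_*$ such that $\mu_S\ge q^{2/3}$ for $q\ge q_*$.

\begin{proposition}\label{moderate}
Let $L$ be sufficiently large, and let $S$ be $\PSL_2(q)$ or $\Sz(q)$ with $q_*\le q\le2^{(\log L)^3}$. Then
$$
\PP\bigl(|\Fix_S(w)-\mu_S|>\mu_S/2\bigr)\le80\,q^{-4/3}.
$$
\end{proposition}

\begin{proof}
Write $\Fix_S(w)$ as a sum of at most $(\#S)^2$ indicators, one for each orbit representative. Each depends only on the value of $w$ at that pair. By \eqref{return} and Lemmas \ref{equidistribution} and \ref{short}, the joint distribution of any four or fewer of these values is pointwise within $\exp(-\sqrt L)$ of the uniform one. For independent indicators with total mean $\mu$, the fourth central moment of the sum is at most $3\mu^2+\mu$. Hence
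$$
\mathbb E(\Fix_S(w)-\mu_S)^4\le3\mu_S^2+\mu_S+(\#S)^{12}\exp(-\sqrt L)\le5\mu_S^2 .
$$
The claim follows from Markov's inequality.
\end{proof}

\section{Fixed points of verbal maps over large fields}\label{sectionlarge}

We consider two situations at once.

(1) $\mathbf G=\SL_2$ over $\overline{\F}_p$, the endomorphism $\sigma$ raises the matrix entries to the power $p$, and $Q=p$.

(2) $\mathbf G=\Sp_4$ over $\overline{\F}_2$, the endomorphism $\sigma$ is the special isogeny, so that $\sigma^2$ squares the matrix entries, and $Q=\sqrt2$. In this case $r$ always denotes an odd integer, $r\ge3$.

The group of fixed points of $\sigma^r$ is $\SL_2(p^r)$ in the first case and $\Sz(2^r)$ in the second. In both cases $\sigma$ is a homeomorphism for the Zariski topology. We need a Lang--Weil estimate which is polynomial in the degree and uniform in $p$.

\begin{lemma}\label{pieces}
There is an absolute constant $A$ with the following property. Let $L\ge2$, $n\le3$ and $V=Z\setminus Z'$, where $Z,Z'\subset\mathbf G^n$ are $\sigma$-stable closed sets given by equations of degree at most $3L$. Then $V$ is a disjoint union of at most $L^A$ irreducible locally closed sets, called pieces, which are permuted by $\sigma$. If a piece $P$ of dimension $d$ is stable under $\sigma^r$, then
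\begin{equation}\label{LW}
\bigl|\#P^{\sigma^r}-Q^{rd}\bigr|\le L^AQ^{r(d-1/2)}.
\end{equation}
In particular, if some piece is $\sigma$-stable, then $\sigma^r$ has a fixed point in $V$ whenever $Q^r>L^{2A}$.
\end{lemma}

\begin{proof}
Put $Z_0=Z$, and let $Z_{i+1}$ be the union of the pairwise intersections of distinct irreducible components of $Z_i$. The dimension drops at each step. The pieces are the non-empty sets $E\setminus(Z_{i+1}\cup Z')$, where $E$ is a component of $Z_i$. They partition $V$ and are permuted by $\sigma$.

We have $\mathbf G^n\subset\mathbb A^k$ with $k\le48$. By B\'ezout's inequality there are at most $L^C$ pieces, and each is a difference of two nested closed sets of total degree at most $L^C$. A closed set of total degree $D$ is the zero set of $k+1$ polynomials of degree at most $D$ (see \cite{He} for both facts). By Katz \cite{K}, the compactly supported $\ell$-adic Betti numbers of the zero set of $s$ polynomials of degree at most $D$ sum to at most $6\cdot2^s(sD+3)^{k+1}$. Hence $\sum_i\dim H^i_c(P,\mathbb Q_\ell)\le L^C$.

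Next we claim that
\begin{equation}\label{trace}
\#P^{\sigma^r}=\sum_i(-1)^i\tr\bigl(\sigma^r\mid H^i_c(P,\mathbb Q_\ell)\bigr).
\end{equation}
In case (1) this is Grothendieck's formula. In case (2), embed $\mathbf G^n$ in $\mathbf P^k\times\mathbf P^k$ by $v\mapsto(v,\sigma v)$. Then $\sigma$ extends to $\Phi(u,v)=(v,u^{(2)})$, where $u^{(2)}$ is obtained by squaring the coordinates. The map $\Phi^r$ is a homeomorphism which preserves the projective sets $\overline P$ and $\overline P\setminus P$. It factors through Frobenius, so at each fixed point it sends the maximal ideal into its square. For such an endomorphism of a projective, possibly singular, variety, the Lefschetz--Verdier formula holds with every local term equal to $1$, by \cite[Theorem 2.1.3]{V}. Subtracting the formula for $\overline P\setminus P$ from that for $\overline P$ gives \eqref{trace}.

In both cases $\sigma^{2r}$ is the Frobenius map of $P$ over the field with $Q^{2r}$ elements. By Deligne \cite{D}, the eigenvalues of $\sigma^r$ on $H^i_c$ therefore have absolute value at most $Q^{ri/2}$. On the one-dimensional space $H^{2d}_c$ the map $\sigma^r$ acts by its degree. This is a positive number with square $Q^{2rd}$. Now \eqref{LW} follows.
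\end{proof}

\subsection{Suzuki groups}

\begin{proposition}\label{suzuki}
With high probability, no group $\Sz(q)$ with $q>L^{4A}$ satisfies the iterated identity $w$.
\end{proposition}

\begin{proof}
In case (2), apply Lemma \ref{pieces} to
$$
V=\{(x,y,z)\in\mathbf G^3:\ zy=yz,\ \ w(x,y)z=zx,\ \ x\ne e\}.
$$
On $V$ we have $w_{\circ n}(x,y)=z^nxz^{-n}\ne e$ for all $n$. So it suffices to show that, with high probability, some piece is $\sigma$-stable.

Choose a prime $r$ between $(\log L)^2$ and $2(\log L)^2$. Put $q=2^r$ and $S=\Sz(q)$. Then $S$ is minimal simple, and $L=q^{o(1)}$. If $(x,y,z)\in V\cap S^3$, then $\langle x,y\rangle$ is not solvable, because $w$ is admissible. So $\langle x,y\rangle=S$, and $z$ is determined by $x$ and $y$. Thus $\#V^{\sigma^r}=\#\Aut S\cdot\Fix_S(w)$.

The group $S$ has order $q^2(q^2+1)(q-1)$ and has $q+3$ conjugacy classes \cite{S}. By \eqref{mean} and Proposition \ref{moderate}, with high probability
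$$
q^{17/3}/4\le\#V^{\sigma^r}\le2q^6 .
$$
Assume this. Fixed points of $\sigma^r$ lie in $\sigma^r$-stable pieces. Let $d$ be the largest dimension of such a piece, and let $n$ be the number of such pieces of dimension $d$. Then $1\le n\le L^A=q^{o(1)}$, and \eqref{LW} gives $\#V^{\sigma^r}=(n+o(1))q^{d/2}$. For large $L$ this forces $d=12$ and $n\le2$. The map $\sigma$ permutes these $n$ pieces, with orbits of size $1$ or $r$. Since $r>2$, each of them is $\sigma$-stable.
\end{proof}

\subsection{The groups $\PSL_2(q)$}

Let $w$ be a word of length $L$ in which $x$ and $y$ have exponent sum zero. Put $M=\max X(t)$ and $m=\min X(t)$. Let $y^{e_1},y^{e_2},\dots$ be the $y$-letters of $w$, in order, and let $j_1,j_2,\dots$ be their abscissas. Then
\begin{equation}\label{product}
w=\prod_i x^{j_i}y^{e_i}x^{-j_i}.
\end{equation}
We put $\Delta_w(\xi)=\sum_ie_i\xi^{j_i}\in\Z[\xi^{\pm1}]$.

\begin{definition}\label{separated}
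The word $w$ is \emph{separated modulo} a prime $p$ if, for some integer $h\ge0$ and for $g=8h+8$, the following hold. Call a $y$-letter \emph{right} if its abscissa is greater than $M-g$, and \emph{left} if its abscissa is less than $m+g$.

(a) $M\ge g$ and $m\le-g$.

(b) In the word $w$, either all right letters precede all left letters, or all left letters precede all right letters.

(c) Modulo $p$, the polynomial $\Delta_w$ has a non-zero term of degree at least $M-h$ and a non-zero term of degree at most $m+h$.
\end{definition}

\begin{example}\label{gadget}
The word $u=xyxy^{-1}x^{-1}yx^{-1}y^{-1}$ is admissible, and $\Delta_u=-(\xi-1)^2$. The admissible word $x^8ux^{-18}ux^{10}$ is separated modulo every prime, with $h=0$.
\end{example}

\begin{proposition}\label{criterion}
Let $w$ be a word of length $L$ which is separated modulo $p$. If $q>L^{2A}$ is a power of $p$, then $\PSL_2(q)$ does not satisfy the iterated identity $w$.
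\end{proposition}

\begin{proof}
Consider
$$
V=\{(x,y)\in\SL_2^2:\ \tr w(x,y)=\tr x,\ \ \tr(w(x,y)y)=\tr(xy),\ \ \tr[x,y]\ne2\}.
$$
The trace of any word in $x,y$ is a polynomial in $\tr x$, $\tr y$ and $\tr xy$. So for $(x,y)\in V$ every word has the same trace at $(w(x,y),y)$ as at $(x,y)$. By induction $\tr[w_{\circ n}(x,y),y]=\tr[x,y]\ne2$, and $w_{\circ n}(x,y)$ is never central. By Lemma \ref{pieces} it therefore suffices to find a $\sigma$-stable piece of $V$.

For this it is enough to find a point of $V$ over $K=\F_p((\tau^{1/2}))$. Indeed, $\F_p$ is algebraically closed in $K$, so the Zariski closure of such a point over $\F_p$ is geometrically irreducible. Exactly one piece contains a dense open subset of this closure, and this piece is $\sigma$-stable.

\emph{The matrices.} We take $x$ with a large eigenvalue and $y$ very close to the identity. Let $\mathcal O=\F_p[[\tau]]$, and let $\mathcal R$ be the $\tau$-adic completion of $\mathcal O[\alpha,\beta]$, where $\alpha,\beta$ are unknowns. We write $O(\tau^n)$ for an element of $\tau^n\mathcal R$, or for a matrix with such entries. Put $a=2h+2$, so that $g=4a$, and put
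$$
\Delta_+=\sum_{i\ \mathrm{right}}e_i\tau^{2(M-j_i)},\qquad \Delta_-=\sum_{i\ \mathrm{left}}e_i\tau^{2(j_i-m)} .
$$
By (c), these elements of $\mathcal O$ have valuation at most $2h$. Hence $b_+=\alpha/(\tau\Delta_+)$ and $b_-=1/\Delta_-$ are $O(\tau^{-a})$. Put
$$
b=b_+\tau^{2M},\qquad b'=b_-\tau^{-2m},\qquad \eta=\beta\tau^{6a}.
$$
By (a), both $b$ and $b'$ are $O(\tau^{7a})$. Let $U^+(\cdot)$ and $U^-(\cdot)$ denote the upper and lower unitriangular matrices with a given off-diagonal entry, and take
$$
x=\begin{pmatrix}\tau^{-1}&0\\0&\tau\end{pmatrix},\qquad
y=U^+(b)\begin{pmatrix}1+\eta&0\\0&1\end{pmatrix}U^-(b')=\begin{pmatrix}1+\eta+bb'&b\\b'&1\end{pmatrix}.
$$
We normalize the determinant of $y$ at the end.

\emph{The value of $w$.} We have
$$
x^jyx^{-j}=U^+\bigl(b_+\tau^{2(M-j)}\bigr)\begin{pmatrix}1+\eta&0\\0&1\end{pmatrix}U^-\bigl(b_-\tau^{2(j-m)}\bigr).
$$
The first factor is $I+O(\tau^{7a})$ unless $j>M-g$, and the last factor is $I+O(\tau^{7a})$ unless $j<m+g$. By (a), no letter is both right and left. Thus, up to an additive error $O(\tau^{5a})$, the $i$-th factor in \eqref{product} equals
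\begin{itemize}
\item $U^+(e_ib_+\tau^{2(M-j_i)})$ for a right letter,
\item $U^-(e_ib_-\tau^{2(j_i-m)})$ for a left letter,
\item $I$ for any other letter.
\end{itemize}

By (b), any product of consecutive main terms has the form $U^+U^-$ or $U^-U^+$ with arguments $O(\tau^{-a})$. So it is $O(\tau^{-2a})$. When we expand \eqref{product}, a term containing $k\ge1$ errors contains $k+1$ such products, and is therefore $O(\tau^{5ak-2a(k+1)})$, hence $O(\tau^a)$. Since $b_+\Delta_+=\alpha/\tau$ and $b_-\Delta_-=1$, we obtain
\begin{equation}\label{value}
w=\begin{pmatrix}1+\alpha/\tau&\alpha/\tau\\1&1\end{pmatrix}+O(\tau^a)
\quad\text{or}\quad
w=\begin{pmatrix}1&\alpha/\tau\\1&1+\alpha/\tau\end{pmatrix}+O(\tau^a),
\end{equation}
according to the two cases of (b).

\emph{The equations.} In both cases
$$
f_1:=\tau(\tr w-\tr x)=\alpha-1+O(\tau).
$$
Put $\kappa=-(w-x)_{22}=-1+O(\tau)$ in the first case of \eqref{value}, and $\kappa=(w-x)_{11}=-\tau^{-1}(1+O(\tau))$ in the second. Then $\kappa^{-1}\in\mathcal R$. Where $f_1=0$ we have $(w-x)_{11}=-(w-x)_{22}=\kappa$, and so
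$$
\tr((w-x)y)=\kappa(\eta+bb')+w_{12}b'+w_{21}b.
$$
Let $f_2$ be the right-hand side divided by $\kappa\tau^{6a}$. Since $w=O(\tau^{-1})$, since $b$ and $b'$ are $O(\tau^{7a})$, and since $a\ge2$, we have
$$
f_2=\beta+O(\tau).
$$
Thus $(\alpha,\beta)\mapsto(\alpha-f_1,\beta-f_2)$ is a contraction of $\mathcal O^2$. At its fixed point $\alpha$ is a unit, $\tr w=\tr x$ and $\tr(wy)=\tr(xy)$. Moreover,
$$
\tr[x,y]-2=-(\tau^{-1}-\tau)^2\,bb'/(1+\eta)\ne0 .
$$
Finally, $\det y=1+\eta$ is a square in $K$, also when $p=2$. Dividing $y$ by its square root changes neither $w(x,y)$ nor $[x,y]$, and gives a point of $V(K)$.
\end{proof}

\section{The shape of a random admissible word}\label{sectionshape}

In this section we prove that a random admissible word is separated modulo all primes. Since $X(L)=Y(L)=0$, we regard times as residues modulo $L$ and measure distances between them on this circle. We first show that on short arcs the conditioning on $W_L$ is harmless.

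\begin{lemma}\label{local}
For large $L$, every event $E$ determined by the letters in a given arc of length at most $L^{0.65}$ satisfies $\PP(E)\le2\PP_0(E)$.
\end{lemma}

\begin{proof}
By cyclic invariance we may assume that $E$ depends on the first $n$ letters, where $n\le L^{0.65}+1$ is even. At an even time, the most likely position of a symmetric random walk on a group is the identity. So every prefix of length $n$ has $\PP$-probability at most $4^{-n}p_{L-n}/p_L$. The numbers $p_{2j}$ are the even moments of the spectral measure of the walk, and H\"older's inequality gives $p_{L-n}\le p_L^{1-n/L}$. By \eqref{return}, $p_{L-n}/p_L\le\exp(nL^{-0.66})\le2$.
\end{proof}

We put
$$
T=\lfloor L^{0.6}\rfloor,\qquad k=\lceil L^{0.05}\rceil,\qquad h=\lceil(\log L)^4\rceil,\qquad g=8h+8 .
$$

\begin{lemma}\label{peak}
With high probability, the set $I_+=\{t:X(t)>M-g\}$ has diameter at most $2T$. The same holds for $I_-=\{t:X(t)<m+g\}$.
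\end{lemma}

\begin{proof}
By symmetry it suffices to treat $I_+$. The idea is that the highest peak can be raised, without changing $X$ far from it, by exchanging $x$-letters of equal height.

Fix a time $s$. Its \emph{window} consists of the $T$ letters before $s$ and the $T$ letters after $s$. The \emph{skeleton} of the window is obtained by forgetting the exponents of the $x$-letters. By a fixed rule depending only on the skeleton, choose a largest collection of disjoint pairs of $x$-letters in the window such that each pair consists of a letter before $s$ and a letter after $s$ of the same height. Call a pair \emph{active} if its two exponents are opposite. Let $n_s$ be the number of active pairs.

\emph{Step 1.} We show that
\begin{equation}\label{active}
\PP\bigl(X(s)=M,\ n_s<k/20\bigr)\le Ck^2/T^2=o(1/L).
\end{equation}
We replace the condition $X(s)=M$ by the weaker condition that $X(s)$ is maximal in the window. By Lemma \ref{local}, we may then assume that the letters are independent.

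Reading from $s$ forwards and backwards, $Y-Y(s)$ performs two independent lazy simple random walks. In $T$ steps, such a walk misses the level $k$ with probability at most $Ck/\sqrt T$, and likewise for $-k$. It misses both with probability at most $C\exp(-cT/k^2)$. So outside an event of probability at most $Ck^2/T$, both walks reach $k$ or both reach $-k$.

Think of the two walks as continued forever. The letter read just after the first arrival at a level is an $x$-letter with probability $1/2$, independently for all levels and for the two walks. So outside an event of probability $C\exp(-ck)$, this letter is an $x$-letter for both walks on at least $k/5$ of the levels $0,\dots,k-1$, and on at least $k/5$ of the levels $0,\dots,-(k-1)$. Hence the skeleton has fewer than $k/5$ pairs with probability at most $Ck^2/T$.

Now condition on the skeleton. The exponents of the $x$-letters are independent random signs. If there are at least $k/5$ pairs, then $n_s<k/20$ has probability at most $\exp(-ck)$. Apart from skeletons of total probability $C\exp(-cT)$, there are at least $T/3$ $x$-letters on each side of $s$, and then $X(s)$ is maximal in the window with probability at most $(C/\sqrt T)^2$. We use the last bound for skeletons with fewer than $k/5$ pairs, and \eqref{active} follows.

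\emph{Step 2.} Let $A_s$ be the event that $s$ is the first time in $\{0,\dots,L-1\}$ at which $X=M$. Let $B_s$ be the event that $X(t)>X(s)-g$ for some $t$ at distance more than $T$ from $s$. It suffices to show that $\sum_s\PP(A_s\cap B_s)\to0$.

Exchanging the two letters of an active pair preserves the skeleton and the set of active pairs. By Remark \ref{heights} it also preserves $W_L$. For fixed $s$, these exchanges partition $W_L$ into cubes $\{\pm1\}^n$, where $n=n_s$. As coordinates $\varepsilon_1,\dots,\varepsilon_n$ we take the exponents of those letters of the active pairs that stand before $s$. Put $\Lambda=\sum\varepsilon_i$. We fix a cube, with its uniform measure $\PP'$.

For every $t$, the difference $X(s)-X(t)$ is a non-decreasing function of each $\varepsilon_i$. Hence $A_s$ is an increasing event, and $\PP'(A_s\mid\Lambda=j)$ is non-decreasing in $j$. It follows that for every possible value $j$ of $\Lambda$
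$$
\PP'(A_s,\ \Lambda=j)\le\PP'(A_s)\,\frac{\PP'(\Lambda=j)}{\PP'(\Lambda\ge j)} .
$$
For $j\le n^{2/3}$ the ratio is at most $Cn^{-1/3}$. Indeed, for large $n$, each of the next $\lfloor n^{1/3}\rfloor$ binomial probabilities is at least $1-Cn^{-1/3}$ times the preceding one.

If $t$ is at distance more than $T$ from $s$, then $X(s)-X(t)-\Lambda$ is constant on the cube. So the minimum of $X(s)-X(t)$ over these $t$ equals $\Lambda-\theta$ for a constant $\theta$, and on $A_s\cap B_s$ we have $\theta\le\Lambda<\theta+g$. Since $\PP'(\Lambda>n^{2/3})\le\exp(-n^{1/3}/2)$, we obtain
$$
\PP'(A_s\cap B_s)\le Cgn^{-1/3}\,\PP'(A_s)+\exp(-n^{1/3}/2).
$$
Average this over the cubes with $n\ge k/20$, use \eqref{active} for the other cubes, and sum over $s$. Since $\sum_s\PP(A_s)=1$, we get
$$
\sum_s\PP(A_s\cap B_s)\le Cgk^{-1/3}+L\exp(-ck^{1/3})+o(1),
$$
which tends to zero.
\end{proof}

\begin{proposition}\label{typical}
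With high probability, $w$ is separated modulo every prime.
\end{proposition}

\begin{proof}
We use the values of $h$ and $g$ fixed above. Put $l=\lceil(\log L)^2\rceil$. Cut $w$ into consecutive blocks of $8$ letters, ignoring the remainder. Call a block \emph{special} if it is equal to the word $u$ of Example \ref{gadget} or to
$$
u'=xxx^{-1}x^{-1}yy^{-1}yy^{-1}.
$$
With high probability:
\begin{enumerate}
\item[(i)] $M-m\ge L^{0.32}$;
\item[(ii)] $X$ varies by at most $L^{0.31}$ on every arc of length $4T$;
\item[(iii)] any $l$ consecutive letters contain a special block.
\end{enumerate}
Indeed, by Lemma \ref{local} it suffices to estimate the failure probabilities under $\PP_0$. For (i), apply the central limit theorem to the first $\lfloor L^{0.65}\rfloor$ letters. On a given arc, (ii) fails with probability at most $C\exp(-cL^{0.02})$, and (iii) with probability at most $C\exp(-cl)$. Both are $o(1/L)$.

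\emph{Conditions (a) and (b).} The event that $I_+$ and $I_-$ have diameter at most $2T$ is invariant under cyclic shifts. For a word in this event, at most $CT$ times are within distance $2T$ of $I_+\cup I_-$. By Lemma \ref{peak} and cyclic invariance, with high probability this event holds and $0$ is not one of these times. Since $X(0)=0$, this gives (a).

Choose $s_+$ and $s_-$ with $X(s_+)=M$ and $X(s_-)=m$. The arcs of radius $2T$ around them contain $I_+$ and $I_-$ respectively. They are disjoint by (i) and (ii), and they do not contain $0$. So one of them precedes the other in the word, which gives (b).

\emph{Condition (c).} The words $u$ and $u'$ are admissible, and along each of them $X$ takes exactly the values $0,1,2$. So replacing one by the other in a special block preserves $W_L$, the numbers $M$ and $m$, and the values of $X$ at the ends of all blocks. These replacements partition $W_L$ into cubes, and each of (i) and (iii) holds either on the whole of a cube or nowhere on it. A replacement in a block starting at $X=j$ changes $\Delta_w$ by $\pm\xi^j(\xi-1)^2$.

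Fix a cube on which (i) and (iii) hold, and put $n=\lfloor h/(3l)\rfloor$. For $0\le i<n$, the function $X$ takes the value $M-3li$, so some special block starts at a value of $X$ within $l$ of it. This gives $n$ special blocks starting at distinct values $j\ge M-h$. The corresponding polynomials $\xi^j(\xi-1)^2$ are linearly independent modulo any prime $p$, and have only terms of degree at least $M-h$. Hence, whatever the other blocks are, at most one of the $2^n$ choices for these blocks makes all terms of $\Delta_w$ of degree at least $M-h$ vanish modulo $p$. The same argument applies near $m$.

So on this cube, (c) fails for some prime $p\le L$ with probability at most $2L\cdot2^{-n}$. This tends to zero, since $n\ge c(\log L)^2$. Finally, the coefficients of $\Delta_w$ have absolute value at most $L$, so (c) for $p=2$ implies (c) for all $p>L$.
\end{proof}

\section{Proofs of the theorems}\label{sectionproofs}

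\begin{proof}[Proof of Theorem \ref{jones}]
Choose $q_0\ge q_*$ such that $160\sum_{q>q_0}q^{-4/3}<\gamma/2$, and let $L$ be large. By Proposition \ref{moderate}, with probability at least $1-\gamma/2$ no group $\PSL_2(q)$ or $\Sz(q)$ with $q_0<q\le2^{(\log L)^3}$ satisfies the iterated identity $w$. By Propositions \ref{suzuki}, \ref{criterion} and \ref{typical}, with probability at least $1-\gamma/2$ the same holds for all $q>L^{4A}$. For large $L$ these two ranges cover all $q>q_0$.

By the classification, all but finitely many non-Abelian finite simple groups have a section $\PSL_2(q)$ or $\Sz(q)$ with $q>q_0$. Indeed, alternating groups of large degree and classical groups of large rank have any prescribed finite group as a section. A simple group of Lie type over $\F_q$, other than a Suzuki group, has a section $\PSL_2(q^j)$ for some $j\ge1$. Let $B$ be a bound for the orders of the remaining groups.
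\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $\Sigma'\supset\Sigma$ be a finite set of minimal simple groups. For each $S\in\Sigma'$ choose representatives of $\Omega_S/\Aut S$. Together they define a homomorphism from $F$ to a finite product of simple groups, and by Hall's lemma $F''$ maps onto this product. By Lemma \ref{equidistribution} and \eqref{return}, the word maps $w:\Omega_S\to S$, $S\in\Sigma'$, converge in distribution to independent uniformly random equivariant maps.

By Lemma \ref{forest}, the probability that the members of $\Sigma'$ satisfying $w$ are exactly those of $\Sigma$ therefore tends to
$$
\prod_{S\in\Sigma}\pi(S)\prod_{S\in\Sigma'\setminus\Sigma}(1-\pi(S)).
$$
Let $\gamma$ and $B$ be as in Theorem \ref{jones}. If $\Sigma'$ contains all minimal simple groups of order at most $B$, then for large $L$ this probability differs from the required proportion by at most $\gamma$. Letting $\Sigma'$ increase and $\gamma$ tend to $0$, we obtain the limit.

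Each $\pi(S)$ is positive, since $x=e$ never generates $S$ together with $y$. The positivity of the infinite product and the bounds for $\delta$ follow from Example \ref{numbers}. The words that characterize solvability correspond to $\Sigma=\emptyset$.
\end{proof}

\subsection{Open questions}

Theorem \ref{jones} concerns most words and not all of them. In particular, $\Delta_w=0$ for $w\in F''$, so Proposition \ref{criterion} says nothing about these words.

\begin{question}
Is every non-trivial word an iterated identity of only finitely many non-Abelian finite simple groups?
\end{question}

\begin{question}
Is there an algorithm that decides whether a given word characterizes solvability?
\end{question}

The conjecture in \cite{BGaK} is mainly concerned with laws $v_{n+1}=f(x,y,v_n)$ that involve both $x$ and $y$. There the initial word matters, and our results do not apply.

\begin{question}
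What proportion of these laws admit an initial word for which the sequence characterizes finite solvable groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} L. Babai, \'A. Seress, \emph{On the diameter of permutation groups}, European J. Combin. 13 (1992), 231--243.

\bibitem{BBGKP} T. Bandman, M. Borovoi, F. Grunewald, B. Kunyavski\u{\i}, E. Plotkin, \emph{Engel-like characterization of radicals in finite dimensional Lie algebras and finite groups}, Manuscripta Math. 119 (2006), 465--481; arXiv:math/0411463.

\bibitem{BGaK} T. Bandman, S. Garion, B. Kunyavski\u{\i}, \emph{Equations in simple matrix groups: algebra, geometry, arithmetic, dynamics}, Cent. Eur. J. Math. 12 (2014), 175--211; arXiv:1302.4667.

\bibitem{BGGKPP} T. Bandman, G.-M. Greuel, F. Grunewald, B. Kunyavski\u{\i}, G. Pfister, E. Plotkin, \emph{Identities for finite solvable groups and equations in finite simple groups}, Compos. Math. 142 (2006), 734--764.

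\bibitem{BGK} T. Bandman, F. Grunewald, B. Kunyavski\u{\i}, \emph{Geometry and arithmetic of verbal dynamical systems on simple groups}, with an appendix by N. Jones, Groups Geom. Dyn. 4 (2010), 607--655.

\bibitem{BE} A. Belov, A. Erschler, \emph{No iterated identities satisfied by all finite groups}, arXiv:1710.04084.

\bibitem{BW} R. Brandl, J. S. Wilson, \emph{Characterization of finite soluble groups by laws in a small number of variables}, J. Algebra 116 (1988), 334--341.

\bibitem{BWW} J. N. Bray, J. S. Wilson, R. A. Wilson, \emph{A characterization of finite soluble groups by laws in two variables}, Bull. London Math. Soc. 37 (2005), 179--186.

\bibitem{BGT} E. Breuillard, B. Green, T. Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. 21 (2011), 774--819.

\bibitem{BV} E. Breuillard, P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. 223 (2019), 195--249.

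\bibitem{D} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{E} A. Erschler, \emph{Iterated identities and iterational depth of groups}, arXiv:1409.5953.

\bibitem{H} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. 7 (1936), 134--151.

\bibitem{He} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{J} G. A. Jones, \emph{Varieties and simple groups}, J. Austral. Math. Soc. 17 (1974), 163--173.

\bibitem{K} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001), 29--44.

\bibitem{LOST} M. Liebeck, E. O'Brien, A. Shalev, P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. 12 (2010), 939--1008.

\bibitem{PS} C. Pittet, L. Saloff-Coste, \emph{On random walks on wreath products}, Ann. Probab. 30 (2002), 948--977.

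\bibitem{PSz} L. Pyber, E. Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. 29 (2016), 95--146.

\bibitem{R} E. Ribnere, \emph{Sequences of words characterizing finite solvable groups}, Monatsh. Math. 157 (2009), 387--401.

\bibitem{S} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. 75 (1962), 105--145.

\bibitem{T} J. G. Thompson, \emph{Nonsolvable finite groups all of whose local subgroups are solvable}, Bull. Amer. Math. Soc. 74 (1968), 383--437.

\bibitem{V} Y. Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. 17 (2007), 271--319.

\end{thebibliography}

\end{document}
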